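\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Df}{\mathcal D_f}
\newcommand{\Eg}{\mathcal E_\gamma}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\persp}{\overline f}
\newcommand{\Cuniv}{\mathcal C}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\title{A short proof of the local-to-global principle\\
for $f$-divergence homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homogenization replaces each of $n$ independent experiments by their
average. Kontorovich proved that this operation inflates an
$f$-divergence by a bounded factor in general as soon as it does so
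for two binary observations. We give a short, elementary proof of the
full theorem. Its main ingredient is that three independent
observations increase any hockey-stick divergence not exceeding $2/9$
by a factor of at least $10/9$. With this gain, the Poissonized
divergence is at most half of itself plus a multiple of the original
divergence. No moment inequality for independent sums is needed. The
proof also gives an explicit global constant, whose logarithm is
asymptotically optimal as a function of the local constant.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} $f$-divergence, homogenization,
hockey-stick divergence, Poissonization, product measures.

\smallskip
\noindent\textbf{MSC Classification:} 60E15, 62B10, 94A17.

\section{Introduction}
\label{sec:introduction}

Consider $n$ pairs $(P_i,Q_i)$ of probability measures on a measurable
space $\Omega$, with averages $\bar P=n^{-1}\sum_iP_i$ and
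$\bar Q=n^{-1}\sum_iQ_i$. An $f$-divergence satisfies the
\emph{homogenization inequality} if a single finite constant $C_f$ gives
\begin{equation}
 D_f(\bar P^{\otimes n}\|\bar Q^{\otimes n})
 \le C_f\,
 D_f\!\left(\bigotimes_{i=1}^nP_i\middle\|
            \bigotimes_{i=1}^nQ_i\right)
 \label{eq:homogenization}
\end{equation}
for all choices of $n$, $\Omega$ and the pairs.

Here the \emph{generator} $f$ is any lower semicontinuous convex
function on $[0,\infty)$ that vanishes at $1$ and is finite, except
that $f(0)=+\infty$ is allowed. When $P\ll Q$, the divergence is
$D_f(P\|Q)=\E_Qf(\mathrm dP/\mathrm dQ)$.
Section~\ref{sec:likelihoods} recalls the general definition.

Relative entropy and total variation satisfy
\eqref{eq:homogenization}, and $\chi^2$ does not. Kontorovich
\cite{KontorovichLocal} showed that the case $n=2$, $\Omega=\{0,1\}$
decides the question for every generator. Nearly all the work in that
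proof goes into passing from two factors to $n$ factors. It uses Klass's
moment estimates for distant experiments and a thinning inequality
for nearby ones.

We replace that part of the proof by an explicit test on three
observations, a Chernoff bound, and a coupling of two Poisson
variables. Section~\ref{sec:main} states the results,
Section~\ref{sec:related} identifies what is taken from earlier work,
and Section~\ref{sec:strategy} sketches the argument.

\section{The local-to-global principle}
\label{sec:main}

Adding a multiple of $t-1$ to $f$ affects neither $D_f$ nor the
expectation of $f$ at a mean-one variable. After subtracting a
supporting line at $1$, we may therefore assume throughout that
$f\ge0$.

For $c\ge2$, let $\ell(c)$ be the least integer $\ell\ge3$ such that
\begin{equation}
 c^{\ell+1}(9/10)^{2^\ell}\le\tfrac12,
 \label{eq:ell}
\end{equation}
and put
\[
 \Cuniv(c)=12\,c^{\ell(c)+9}.
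\]
For $c<2$, put $\Cuniv(c)=\Cuniv(2)$. Both $\ell$ and $\Cuniv$ are
nondecreasing. The following is
\cite[Theorem~2.1]{KontorovichLocal}, with this explicit choice of the
universal modulus.

\begin{theorem}[Local-to-global principle]
\label{thm:main}
Each of the following properties of a generator $f$ implies the other
two.
\begin{enumerate}
 \item Inequality \eqref{eq:homogenization} holds in general, for some
 $C_f<\infty$.
 \item Inequality \eqref{eq:homogenization} holds for $n=2$ and
 $\Omega=\{0,1\}$, with some $K<\infty$ in place of $C_f$.
 \item For some $A<\infty$,
 \[
  \E f(XX')\le A\,\E f(X)
 \]
 for all independent, identically distributed, positive $X,X'$ with
 mean one and at most two values.
\end{enumerate}
Quantitatively, \textnormal{(iii)} yields \textnormal{(ii)} with $K=A$
and \textnormal{(i)} with $C_f=\Cuniv(2A)$, while \textnormal{(ii)}
yields \textnormal{(i)} with $C_f=\Cuniv(16K+4)$.
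\end{theorem}

Proposition~\ref{prop:sharp} shows that
$\Cuniv(c)=c^{(1+o(1))\log_2\log c}$ and that this exponent is
asymptotically the best possible.

\subsection{An amplification inequality}

For $\gamma\ge1$, the \emph{hockey-stick divergence} is
\[
 E_\gamma(P\|Q)
 =\max_{0\le\varphi\le1}\bigl(\E_P\varphi-\gamma\,\E_Q\varphi\bigr)
 \in[0,1].
\]
The maximum is over measurable tests $\varphi$ and is attained at an
indicator. The case $\gamma=1$ is total variation.

\begin{theorem}[Amplification by three observations]
\label{thm:amplification}
If $\gamma\ge1$ and $E_\gamma(P\|Q)\le2/9$, then
\[
 E_\gamma(P^{\otimes3}\|Q^{\otimes3})
 \ge\tfrac{10}9\,E_\gamma(P\|Q).
\]
\end{theorem}

We prove this in Section~\ref{sec:amplification}. What matters is that
the gain is uniform in $\gamma$ and that the same $\gamma$ appears on
both sides.

\section{Related work}
\label{sec:related}

For total variation, Kontorovich proved \eqref{eq:homogenization} first
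for Bernoulli products \cite{KontorovichBernoulli} and then in general
\cite{KontorovichTV}. The total variation between product measures has
since been determined up to constants by Avital, Kontorovich, Vershynin
and Zou \cite{AKVZ}, and independently by Smirnov \cite{Smirnov} in the
Bernoulli case. For general generators, the only earlier proof of
Theorem~\ref{thm:main} known to us is the original one
\cite{KontorovichLocal}.

We keep the elementary framework of that paper and reprove what we use.
In particular, we take from it the labeled likelihood laws (which go
back to \cite{KontorovichTV}), Lemma~\ref{lem:local}, the product bounds
\eqref{eq:products}, and the use of Poissonization with a median bound.
Lemma~\ref{lem:squares} is its nested two-point decomposition, recast as
an induction. The difference is the proof of
Theorem~\ref{thm:convolution}, which takes up Sections~9--14 of
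\cite{KontorovichLocal}. We do not use Klass's inequalities
\cite{Klass}, the change to Hellinger coordinates, the thinning theorem
for centered sums, the translation estimates, or the summation over a
Kraft tree.

The tools that replace them have familiar antecedents. The
representation of an $f$-divergence as a mixture of hockey-stick
divergences is classical \cite{OsterreicherVajda,SasonVerdu}. For
$\gamma=1$, a version of Theorem~\ref{thm:amplification} with more
observations follows from the lower bound in
\cite{KontorovichTensorization}. Our test is modeled on the Bernstein
polynomial constructions of Bernoulli factories
\cite{KeaneOBrien,NacuPeres}. It is much simpler because it must be
exact at only two parameter values. Lemma~\ref{lem:saturation} is a
Chernoff bound \cite{Chernoff} with exponent of order
$1/(1+\log\gamma)$. Such exponents also occur in testing with unequal
priors \cite{PensiaJogLoh}. Finally, absorbing a small multiple of the
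unknown quantity is the usual last step in good-$\lambda$ and
Hoffmann-J{\o}rgensen arguments \cite{BurkholderGundy,HoffmannJorgensen}.

\section{Outline of the proof}
\label{sec:strategy}

Write $D$ for the divergence of the original product. Let $G(s)$ be the
divergence when each pair $(P_i,Q_i)$ is observed an independent
$\Pois(s)$ number of times, with the labels revealed. The homogenized
divergence is at most $2G(1)$. Condition (iii) implies that running any
experiment twice multiplies its divergence by at most
$c=\max\{2,2A\}$. For $m=2^\ell\ge8$ we prove
\begin{align}
 G(1)&\le c^{\ell+1}\bigl[D+G(3^{-m})\bigr],
 \label{eq:up}\\
 G(3^{-m})&\le(9/10)^m\,G(1)+2c^8D.
 \label{eq:down}
\end{align}
The loss in \eqref{eq:up} is polynomial in $m$, and the gain in
\eqref{eq:down} is exponential. For large $m$, the two inequalities
therefore bound $G(1)$ by a multiple of $D$.

Inequality \eqref{eq:up} holds because a $\Pois(1)$ variable is
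stochastically smaller than $m(1+N')$, where $N'\sim\Pois(3^{-m})$.
Inequality \eqref{eq:down} is proved one threshold $\gamma$ at a time.
If $E_\gamma\le2/9$ at intensity $1$, we apply
Theorem~\ref{thm:amplification} $m$ times. Otherwise, $2^8$ copies of
the original product already have $E_\gamma\ge1/2$.

\section{Likelihood-law reduction}
\label{sec:likelihoods}

\subsection{Finite alphabets}

Set $\persp(u,v)=vf(u/v)$ for $v>0$ and
$\persp(u,0)=u\lim_{t\to\infty}f(t)/t$, with $0\cdot\infty=0$.
Equivalently, $\persp(u,v)$ is the supremum of $au+bv$ over the affine
minorants $at+b$ of $f$. Thus $\persp$ is nonnegative and lower
semicontinuous on $[0,\infty)^2$. For measures with densities $p,q$
relative to $\lambda$, one defines
$D_f(P\|Q)=\int\persp(p,q)\dd\lambda$. This quantity is jointly convex
in $(P,Q)$, and it does not increase when the same Markov kernel is
applied to both measures (data processing); see
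\cite[Theorems~7.4 and~7.5]{PolyanskiyWu}.

\begin{lemma}[Approximation]
\label{lem:approximation}
Fix $n$, $\Omega$ and the constant in \eqref{eq:homogenization}. It
suffices to verify that inequality for strictly positive mass functions
on finite sets of cardinality at most $|\Omega|$.
\end{lemma}

\begin{proof}
Let $p_i,q_i$ be the densities relative to
$\lambda=(\bar P+\bar Q)/2$, and let $\mathcal G_k$ be increasing finite
sigma-fields that generate $\sigma(p_i,q_i:i\le n)$. Consider the kernel
that reports the $\mathcal G_k$-atom of the observation with probability
$1-1/k$, and otherwise the atom of a fresh sample from $\lambda$. The
images $P_i^k,Q_i^k$ are strictly positive on the set of atoms that are
not $\lambda$-null. By martingale convergence, the density
$(1-1/k)\E_\lambda[p_i\mid\mathcal G_k]+1/k$ of $P_i^k$ tends to $p_i$
almost everywhere, and likewise for $Q_i^k$.

Apply \eqref{eq:homogenization} to the pairs $(P_i^k,Q_i^k)$. By data
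processing, the right side is at most the original right side. By lower
semicontinuity of $\persp$ and Fatou's lemma for $\lambda^{\otimes n}$,
the lower limit of the left side is at least the original left side.
\end{proof}

\subsection{Multiplicative convolution}

By a \emph{mean-one law} we mean a probability measure $\nu$ on
$(0,\infty)$ with $\int t\,\nu(\mathrm dt)=1$. Put
\[
 \Df(\nu)=\int f\dd\nu,
 \qquad
 \Eg(\nu)=\int(t-\gamma)_+\,\nu(\mathrm dt).
\]
Write $\alpha\star\beta$ for the law of $XY$, where $X\sim\alpha$ and
$Y\sim\beta$ are independent, and set $\nu^{\star0}=\delta_1$. For
mean-one laws, Jensen's inequality conditional on $X$ gives
\begin{equation}
 \Df(\alpha)\le\Df(\alpha\star\beta),
 \qquad
 \Eg(\alpha)\le\Eg(\alpha\star\beta).
 \label{eq:monotone}
\end{equation}

Suppose that the $P_i,Q_i$ are strictly positive on a finite set
$\Omega$. Let $\mu_i$ be the law of $P_i(x)/Q_i(x)$ for $x\sim Q_i$, and
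let $\bar\mu=n^{-1}\sum_i\mu_i$. Then
\begin{equation}
 \begin{aligned}
 D_f\Bigl(\bigotimes_iP_i\Bigm\|\bigotimes_iQ_i\Bigr)
 &=\Df(\mu_1\star\cdots\star\mu_n),\\
 D_f(\bar P^{\otimes n}\|\bar Q^{\otimes n})
 &\le\Df(\bar\mu^{\star n}).
 \end{aligned}
 \label{eq:lifting}
\end{equation}
The first line holds because likelihood ratios multiply. For the
second, the mass functions $P_i(x)/n$ and $Q_i(x)/n$ on pairs $(i,x)$
have likelihood law $\bar\mu$, and erasing $i$ maps them to $\bar P$ and
$\bar Q$.

\begin{theorem}[Convolution comparison]
\label{thm:convolution}
Let $c\ge2$, and assume that
\begin{equation}
 \Df(\nu^{\star2})\le c\,\Df(\nu)
 \label{eq:doubling}
\end{equation}
for every finitely supported mean-one law $\nu$. Then any such laws
$\mu_1,\ldots,\mu_n$, with average $\bar\mu$, satisfy
\[
 \Df(\bar\mu^{\star n})\le\Cuniv(c)\,\Df(\mu_1\star\cdots\star\mu_n).
\]
\end{theorem}

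This is proved in Sections~\ref{sec:amplification}
and~\ref{sec:poisson}. We first deduce Theorem~\ref{thm:main} from it.

\section{Two-point reduction}
\label{sec:local}

\begin{lemma}[The two local conditions]
\label{lem:local}
In Theorem~\ref{thm:main}, \textnormal{(ii)} implies \textnormal{(iii)}
with $A=8K+2$, and \textnormal{(iii)} implies \textnormal{(ii)} with
$K=A$.
\end{lemma}

\begin{proof}
Assume (ii). The case $X=1$ of (iii) is trivial, so consider a mean-one
law $\rho=a\delta_r+b\delta_t$ with $r<1<t$. On $\{0,1\}$, take
$Q_1=(a,b)$, $P_1=(ar,bt)$ and $P_2=Q_2=\delta_0$. The product
divergence equals $\Df(\rho)$. The outcome $(1,1)$ alone contributes
$(b/2)^2f(t^2)$ to the homogenized divergence, so
$b^2f(t^2)\le4K\Df(\rho)$. Exchanging the roles of the symbols gives
$a^2f(r^2)\le4K\Df(\rho)$. Also $f(rt)\le f(r)+f(t)$, because
$r<rt<t$, and hence $abf(rt)\le\Df(\rho)$. Therefore
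\[
 \Df(\rho^{\star2})=a^2f(r^2)+2abf(rt)+b^2f(t^2)\le(8K+2)\Df(\rho).
\]

Assume (iii). By Lemma~\ref{lem:approximation}, we may take the measures
in (ii) to be strictly positive. The likelihood ratio of
$(\bar P,\bar Q)$ has at most two values. Condition (iii), joint
convexity and data processing then give, in turn,
\begin{align*}
 D_f(\bar P^{\otimes2}\|\bar Q^{\otimes2})
 \le A\,D_f(\bar P\|\bar Q)
 &\le A\max_iD_f(P_i\|Q_i)\\
 &\le A\,D_f(P_1\otimes P_2\|Q_1\otimes Q_2).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[From two atoms to finitely many]
\label{lem:squares}
Under \textnormal{(iii)}, every finitely supported mean-one law $\nu$
satisfies $\Df(\nu^{\star2})\le2A\,\Df(\nu)$.
\end{lemma}

\begin{proof}
We use induction on the number of atoms. Condition (iii) covers one or
two atoms. Otherwise, let $r<1<t$ be the extreme atoms of $\nu$, and let
$\rho$ be the mean-one law on $\{r,t\}$. Subtracting the largest
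possible multiple of $\rho$, write
\[
 \nu=\tau\rho+(1-\tau)\nu',\qquad0<\tau<1,
\]
where $\nu'$ is a mean-one law on $[r,t]$ with fewer atoms. The convex
function $x\mapsto\int f(xy)\,\rho(\mathrm dy)$ lies below its chord on
$[r,t]$, so $\Df(\nu'\star\rho)\le\Df(\rho^{\star2})\le A\Df(\rho)$.
Expanding $\nu^{\star2}$ and applying the induction hypothesis to
$\nu'$ gives
\[
 \Df(\nu^{\star2})
 \le\tau(2-\tau)A\,\Df(\rho)+(1-\tau)^2\,2A\,\Df(\nu')
 \le2A\,\Df(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Property (ii) is a special case of (i). Lemma~\ref{lem:local} shows that
(ii) and (iii) are equivalent, and that (iii) gives $K=A$. Under (iii),
Lemma~\ref{lem:squares} gives \eqref{eq:doubling} with
$c=\max\{2,2A\}$. Theorem~\ref{thm:convolution}, \eqref{eq:lifting} and
Lemma~\ref{lem:approximation} then give (i) with $C_f=\Cuniv(2A)$.
Starting from (ii), we may take $2A=16K+4$.
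\end{proof}

\section{Quantitative dependence}
\label{sec:constants}

For a particular generator, $\Cuniv$ can be very wasteful. For example,
\cite{KontorovichTV} obtains a constant below $7$ for total variation.
As a bound uniform in $f$, however, it has the correct growth. This fact
is not needed for Theorem~\ref{thm:main}.

\begin{proposition}[Growth of the modulus]
\label{prop:sharp}
As $c\to\infty$, one has $\Cuniv(c)=c^{(1+o(1))\log_2\log c}$. Every
function that can replace $\Cuniv$ in Theorem~\ref{thm:main} is at least
$c^{(1-o(1))\log_2\log c}$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:ell} reads
$2^\ell\log(10/9)\ge(\ell+1)\log c+\log2$. Hence
$\ell(c)\sim\log_2\log c$, which is the first assertion.

For the second, write $c=2^{p+1}$ with $p\ge2$, and take
$f(t)=(1-t)_+^p$. Since $(1-xy)_+\le(1-x)_++(1-y)_+$ for $x,y>0$,
condition (iii) holds with $A=2^p=c/2$. Let $Q_1$ be uniform on
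$\{0,1\}$, let $P_1(0)=(1-\varepsilon)/2$, and let $P_i=Q_i=\delta_1$
for $2\le i\le n$. The product divergence is $\varepsilon^p/2$. The
outcome $(0,\ldots,0)$ contributes
$(2n)^{-n}[1-(1-\varepsilon)^n]^p$ to the homogenized divergence.
Letting $\varepsilon\downarrow0$ gives $C_f\ge2n^p(2n)^{-n}$. For
$n=\lceil p/\log p\rceil$, this is
$p^{(1-o(1))p}=c^{(1-o(1))\log_2\log c}$.
\end{proof}

The same growth $p^{(1+o(1))p}$ is familiar from the best constant in
Rosenthal's inequality for $p$th moments; see
\cite{JohnsonSchechtmanZinn}, and \cite{AstashkinSukochev} for its
connection with compound Poisson laws.

\section{Hockey-stick divergence under repetition}
\label{sec:amplification}

\subsection{Small divergence}

\begin{proof}[Proof of Theorem~\ref{thm:amplification}]
Put $d=E_\gamma(P\|Q)$, and choose an event $B$ whose probabilities
$p=P(B)$ and $q=Q(B)$ satisfy $d=p-\gamma q$. Then
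$q\le\gamma q=p-d\le p$.

If $p>2/3$, use the indicator that the first two observations lie in
$B$. Since $d\le2/9$,
\[
 E_\gamma(P^{\otimes3}\|Q^{\otimes3})
 \ge p^2-\gamma q^2\ge p^2-(p-d)^2=(2p-d)d\ge\tfrac{10}9d.
\]

If $p\le2/3$, let $\varphi$ take the value $\varphi_j$ when exactly $j$
of the three observations lie in $B$, where
\begin{align*}
 \varphi_0&=0,&
 \varphi_2&=\tfrac13\bigl[\tfrac{20}9+p(1-q)+q(1-p)\bigr],\\
 \varphi_1&=\tfrac13\bigl[\tfrac{10}9-pq\bigr],&
 \varphi_3&=\tfrac{10}9-(1-p)(1-q).
\end{align*}
On $[0,2/3]^2$ one has $p(1-q)+q(1-p)\le2/3$ and $(1-p)(1-q)\ge1/9$,
since both expressions attain their extrema at the corners. Thus
$0\le\varphi\le1$. Substituting $x-p=(1-p)x-p(1-x)$, and similarly for
$x-q$, verifies the identity
\[
 \sum_{j=0}^3\varphi_j\binom3jx^j(1-x)^{3-j}
 =\tfrac{10}9x-x(x-p)(x-q).
\]
At $x=p$ and $x=q$, it shows that $\varphi$ has mean $10p/9$ under
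$P^{\otimes3}$ and mean $10q/9$ under $Q^{\otimes3}$. Hence
$E_\gamma(P^{\otimes3}\|Q^{\otimes3})\ge\frac{10}9(p-\gamma q)$.
\end{proof}

For a mean-one law $\nu$, take $Q=\nu$ and
$P(\mathrm dt)=t\,\nu(\mathrm dt)$. The theorem becomes
\begin{equation}
 \Eg(\nu)\le\tfrac29
 \quad\Longrightarrow\quad
 \Eg(\nu)\le\tfrac9{10}\,\Eg(\nu^{\star3}).
 \label{eq:amplification}
\end{equation}

\subsection{Large divergence}

For $0<\theta<1$, put $H_\theta(\nu)=\int t^{1-\theta}\,\nu(\mathrm dt)$.
This functional is linear in $\nu$ and multiplicative under $\star$.

\begin{lemma}[Chernoff comparison]
\label{lem:saturation}
Let $\mu,\nu$ be mean-one laws with $H_\theta(\mu)\le H_\theta(\nu)$ for
all $0<\theta<1$. If $\gamma\ge1$ and $\Eg(\nu)>2/9$, then
$\Eg(\mu^{\star256})\ge1/2$.
\end{lemma}

\begin{proof}
Put $u=9\gamma/8$, and define $\theta$ by $u^\theta=20/19$. Since
$(20/19)^2<9/8$, we have $0<\theta<1/2$. The function
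$g(t)=\theta+(1-\theta)t-t^{1-\theta}$ is convex and nonnegative, with
$g'(u)=(1-\theta)/20\ge1/40$. Therefore, for all $t>0$,
\[
 40\,g(t)\ge(t-u)_+\ge\tfrac98(t-\gamma)_+-\tfrac18t.
\]
Integrating against $\nu$ gives
$40[1-H_\theta(\nu)]\ge\frac14-\frac18$, so
$H_\theta(\mu)\le1-\frac1{320}$. Finally,
$t-(t-\gamma)_+=\min\{t,\gamma\}\le\gamma^\theta t^{1-\theta}$, whence
\[
 1-\Eg(\mu^{\star256})
 \le\gamma^\theta H_\theta(\mu)^{256}
 \le\tfrac{20}{19}\,e^{-4/5}<\tfrac12.\qedhere
\]
\end{proof}

\section{Poissonization and absorption}
\label{sec:poisson}

Fix finitely supported mean-one laws $\mu_1,\ldots,\mu_n$, and write
$\mu=\mu_1\star\cdots\star\mu_n$. For $s>0$, define the mean-one law
\begin{equation}
 \Pi_s
 =\E\bigl[\mu_1^{\star N_1}\star\cdots\star\mu_n^{\star N_n}\bigr]
 =\E\bigl[\bar\mu^{\star R}\bigr],
 \label{eq:poisson}
\end{equation}
where the $N_i$ are independent $\Pois(s)$ variables and
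$R=\sum_iN_i\sim\Pois(ns)$. The two mixtures agree because, given $R$,
the vector $(N_i)$ is multinomial with equal cell probabilities. From
\eqref{eq:poisson} and $e^{x-1}\ge x$ we obtain
$\Pi_s\star\Pi_{s'}=\Pi_{s+s'}$ and
\begin{equation}
 H_\theta(\Pi_1)=\prod_ie^{H_\theta(\mu_i)-1}\ge H_\theta(\mu).
 \label{eq:transform}
\end{equation}

\subsection{Lowering the intensity}

The next estimate holds for every generator, whether or not
\eqref{eq:doubling} is satisfied.

\begin{proposition}[Geometric decay]
\label{prop:decay}
For every integer $m\ge1$,
\[
 \Df(\Pi_{3^{-m}})\le(9/10)^m\,\Df(\Pi_1)+2\,\Df(\mu^{\star256}).
\]
\end{proposition}

\begin{proof}
First let $f(t)=(t-\gamma)_+$ with $\gamma\ge1$, so that $\Df=\Eg$. If
$\Eg(\Pi_1)\le2/9$, then \eqref{eq:monotone} gives $\Eg(\Pi_s)\le2/9$
for all $s\le1$. Applying \eqref{eq:amplification} $m$ times yields
$\Eg(\Pi_{3^{-m}})\le(9/10)^m\Eg(\Pi_1)$. If $\Eg(\Pi_1)>2/9$, then
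\eqref{eq:transform} and Lemma~\ref{lem:saturation} give
$\Eg(\Pi_{3^{-m}})\le1\le2\Eg(\mu^{\star256})$.

Next let $f(t)=(1-\gamma t)_+$ with $\gamma\ge1$. For a mean-one law
$\nu$, let $\check\nu$ be the image of $t\,\nu(\mathrm dt)$ under
$t\mapsto1/t$; this corresponds to exchanging $P$ and $Q$. Then
$\check\nu$ is a mean-one law and $\Df(\nu)=\Eg(\check\nu)$. The map
$\nu\mapsto\check\nu$ commutes with mixtures and with $\star$, so the
claim follows from the first case applied to
$\check\mu_1,\ldots,\check\mu_n$.

Finally, any generator $f\ge0$ can be written for $t>0$ as
\[
 f(t)=\int_{[1,\infty)}(t-\gamma)_+\,w_+(\mathrm d\gamma)
     +\int_{[1,\infty)}(1-\gamma t)_+\,w_-(\mathrm d\gamma).
\]
Here the positive measures $w_+$ and $w_-$ are the distributional second
derivatives of the convex functions $f(t)\mathbf 1_{\{t\ge1\}}$ and
$tf(1/t)\mathbf 1_{\{t\ge1\}}$. The asserted inequality is linear in
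$f$, so Tonelli's theorem extends it to this mixture.
\end{proof}

\subsection{Raising the intensity}

\begin{lemma}[Poisson coupling]
\label{lem:coupling}
For every integer $m\ge7$, variables $N\sim\Pois(1)$ and
$N'\sim\Pois(3^{-m})$ can be coupled so that $N\le m(1+N')$.
\end{lemma}

\begin{proof}
Put $s=3^{-m}$. Then $1/m!\le s$ and $e^{-s}\ge1/2$. We have
$\Pp(N\ge j)\le\E\binom Nj=1/j!$. Also $(mk)!\ge k!\,(m!)^k$, because
the quotient counts the partitions of $mk$ points into blocks of size
$m$. Thus, for $k\ge1$,
\[
 \Pp(N>mk)\le\frac1{(mk+1)!}\le\frac1{2\,k!\,(m!)^k}
 \le e^{-s}\frac{s^k}{k!}\le\Pp(N'\ge k).
\]
Under the quantile coupling, $N>mk$ therefore implies $N'\ge k$, for all
$k\ge1$ simultaneously. Take $k=1+N'$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:convolution}]
For finitely supported mean-one laws $\alpha,\beta$ and integers
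$j\ge0$,
\begin{equation}
 \Df(\alpha^{\star2^j})\le c^j\,\Df(\alpha),
 \qquad
 \Df(\alpha\star\beta)\le c\,[\Df(\alpha)+\Df(\beta)].
 \label{eq:products}
\end{equation}
The first bound is \eqref{eq:doubling} iterated. For the second, apply
\eqref{eq:doubling} to $\nu=(\alpha+\beta)/2$ and note that
$\alpha\star\beta\le2\nu^{\star2}$ as measures.

Write $D=\Df(\mu)<\infty$ and $G(s)=\Df(\Pi_s)$, and let $N_i$ and $R$
be as in \eqref{eq:poisson} with $s=1$. The random law
$\alpha=\mu_1^{\star N_1}\star\cdots\star\mu_n^{\star N_n}$ is a
$\star$-factor of $\mu^{\star2^j}$ for $j=\lceil\log_2(1+R)\rceil$. By
\eqref{eq:monotone} and \eqref{eq:products},
\[
 G(1)=\E\,\Df(\alpha)\le cD\,\E(1+R)^{\log_2c}<\infty.
\]

Now put $\ell=\ell(c)$ and $m=2^\ell\ge8$. Applying
Lemma~\ref{lem:coupling} independently for each $i$ gives independent
$N_i'\sim\Pois(3^{-m})$ with $N_i\le m(1+N_i')$. Let
$\beta=\mu_1^{\star N_1'}\star\cdots\star\mu_n^{\star N_n'}$. Then
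$\alpha$ is a $\star$-factor of $(\mu\star\beta)^{\star m}$, so
\[
 \Df(\alpha)\le c^\ell\,\Df(\mu\star\beta)
 \le c^{\ell+1}\bigl[D+\Df(\beta)\bigr].
\]
Taking expectations proves \eqref{eq:up}. Proposition~\ref{prop:decay}
and $\Df(\mu^{\star256})\le c^8D$ prove \eqref{eq:down}. Combining the
two with \eqref{eq:ell},
\[
 G(1)\le\tfrac12G(1)+c^{\ell+1}(1+2c^8)D.
\]
Since $G(1)$ is finite, it follows that $G(1)\le6c^{\ell+9}D$.

It remains to return to exactly $n$ observations. For $1\le j\le n$, the
arithmetic--geometric mean inequality gives
\[
 \frac{\Pp(R=n+j-1)}{\Pp(R=n-j)}
 =\frac{n^{2j-1}}{(n-j+1)\cdots(n+j-1)}\ge1.
\]
Hence $\Pp(R\ge n)\ge1/2$. By \eqref{eq:poisson} and
\eqref{eq:monotone}, $G(1)\ge\frac12\Df(\bar\mu^{\star n})$, and so
\[
 \Df(\bar\mu^{\star n})\le12\,c^{\ell+9}D=\Cuniv(c)\,D.\qedhere
\]
\end{proof}

\section*{Statements and declarations}

This paper was written by an AI system and has not been refereed.

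\end{document}
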